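\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbf{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}
\title{Absence of chiral order in positionally disordered\\ Josephson-junction arrays at $f=1/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Josephson-junction arrays with randomly displaced grains in a magnetic field are studied. In the $XY$-Ising description of arrays at $f=1/2$, this disorder was argued to act as random bonds and to preserve the $Z_2$ chiral order. We prove that it destroys this order at any strength, although no random field is present to first order in the displacements. For classical and quantum square arrays with Gaussian displacements, the staggered chirality of an $L\times L$ sample is at most an inverse power of $\ln\ln L$, for all boundary conditions and down to $T=0$. At $T>0$ it vanishes in square and triangular arrays for every symmetric displacement density, as does every Bragg peak of the currents at any $f\neq0$. Chiral order is also excluded for linearized displacements, for the quantum ladder, and for independent random phase shifts, where its absence was conjectured by Gupta and Teitel.
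\end{abstract}

\section{Introduction}

In the ground state of a square or triangular Josephson-junction array with $f=1/2$ flux quantum per plaquette, currents circulate around neighboring plaquettes in opposite senses. The choice between the two possible patterns defines a $Z_2$ order parameter, the staggered chirality, which accompanies the $U(1)$ superconducting phase \cite{tj}. Granato, Kosterlitz and Nightingale \cite{gkn} identified the critical behavior of these arrays, and of the quantum ladder, with that of the $XY$-Ising model. For perfect two-dimensional arrays, later work supports separate Ising and Kosterlitz-Thouless transitions \cite{korsh,hpv}.

The picture of Ref.~\cite{gkn} also covers positional disorder, which is unavoidable in practice and has been introduced deliberately in experiments \cite{expt}. Following Ref.~\cite{gk}, this disorder is taken to act as random bonds on the chirality, so that phase coherence is eventually lost inside a chirally ordered phase. We show here that there is no such phase.

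Let $\Lambda$ be a box of $N=L^2$ sites of the square or triangular lattice, containing the origin. Boxes are always taken in lattice coordinates. Grain $x$ is located at $r_x=x+u_x$, where the displacements $u_x$ are independent with a common density $p(u)=p(-u)$. The Gaussian case is $p\propto\exp(-u^2/2\Delta^2)$. In units of the Josephson coupling, the Hamiltonian is
\begin{equation}
H=E_c\sum_x \hat n_x^2+\sum_{\langle xy\rangle}V(\theta_x-\theta_y-A_{xy}),
\qquad A_{xy}=\kappa\, r_x\times r_y .
\label{ham}
\end{equation}
Here $V=-\cos$, $\hat n_x=-i\partial/\partial\theta_x$, and $\kappa$ is $\pi f$ divided by the area of an undistorted plaquette. The classical array has $E_c=0$. The proofs use only that $V$ is even, $2\pi$-periodic and real analytic, with $|V|,|V'|,|V''|\le1$.

The current on a bond is $I_{xy}=V'(\theta_x-\theta_y-A_{xy})$. For a nonrandom pattern $s_{xy}=-s_{yx}\in[-1,1]$, define
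\begin{equation}
m_s=\frac1N\sum_{\langle xy\rangle}s_{xy}I_{xy},\qquad M_s=\sup\,\langle|m_s|\rangle .
\end{equation}
The supremum is over boundary conditions. By this we mean all additions to $H$ of norm at most $wL$, with $w$ fixed, which may depend on the disorder. Free, fixed, periodic and twisted conditions are included. At $T=0$ the supremum is also over ground states. The \emph{staggered pattern} is obtained by coloring the plaquettes alternately black and white and setting $s=1$ counterclockwise around the black ones. For this pattern $m_s$ is the staggered circulation of the current, the chiral order parameter.

There is a good reason to expect random-bond behavior. The staggered pattern satisfies $\sum_y s_{xy}\,y=0$ at every site, so the staggered flux $2\sum s_{xy}A_{xy}$ has no bulk term linear in the displacements. Its random part is
\begin{equation}
2\kappa\sum_{\langle xy\rangle}s_{xy}\,u_x\times u_y ,
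\label{second}
\end{equation}
with variance only $8\kappa^2\Delta^4$ per bond in the Gaussian case. Several numerical studies found that chiral order persists at weak disorder \cite{sim}. Gupta and Teitel \cite{gt} reached the opposite conclusion from simulations and an Imry-Ma argument \cite{im}. However, they replaced the displacements by independent phase shifts on the bonds. That replacement removes the cancellation and introduces a first-order random field, so it does not decide the question for Eq.~(\ref{ham}).

The rigorous rounding theorem of Aizenman and Wehr \cite{aw}, and its quantum \cite{gal} and quantitative \cite{dhp} versions, concern an observable coupled linearly to independent random fields. In Eq.~(\ref{ham}) the disorder enters nonlinearly and is shared between bonds. The quantity conjugate to it is the Lorentz force on a grain, which vanishes in both ground states of the perfect array. Our main result is that the order is nevertheless lost.

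\begin{theorem}
Let $f\ne0$. In each of the following cases there is a sequence $\epsilon_L\to0$ such that, for every pattern $s$,
\begin{equation}
\Pr(M_s>\epsilon_L)\le 2\exp(-\sqrt L/288).
\label{main}
\end{equation}
(a) Square array, Gaussian displacements with any $\Delta>0$, and $0\le T,E_c\le L$. Here $\epsilon_L=C(\ln\ln L)^{-1/34}$, where $C$ depends only on $f$, $\Delta$ and $w$.

\noindent
(b) Square or triangular array, any symmetric density $p$, and fixed $T>0$, $E_c\ge0$.
\end{theorem}

By the Borel-Cantelli lemma, the staggered chirality tends to zero almost surely. One can also take $s=\cos k\cdot x$ or $\sin k\cdot x$ on the bonds of one direction. Since $m_s$ then has Lipschitz constant $O(L)$ in $k$, a union bound over a mesh of spacing $L^{-2}$ shows that the Fourier amplitudes of the current vanish almost surely, uniformly in $k$. Thus the currents have no Bragg peaks, commensurate or not.

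Section 2 shows that a weak bias hardly changes the way the free energy depends on the local disorder. Section 3 contains the main new step, which recovers the currents from this dependence. Sections 4 and 5 treat related models. The results are collected in Table~\ref{tab}.

\begin{table}[tbh]
\caption{Bounds on the staggered chirality proved in this paper, up to constant factors. The disorder is Gaussian except in the second row.}
\medskip
\begin{center}
\begin{tabular}{l|l|c|c}
\hline\hline
Disorder & Array & $T$ & Bound\\
\hline
displacements & square & $\ge0$ & $(\ln\ln L)^{-1/34}$\\
displacements, any $p$ & square, triangular & $>0$ & $o(1)$\\
linearized displacements & square, $E_c=0$ & $>0$ & $o(1)$\\
phase shifts & square, triangular & $\ge0$ & $(\ln\ln L)^{-1/2}$\\
displacements & ladder & $\ge0$ & $L^{-1/22}$\\
\hline\hline
\end{tabular}
\end{center}
\label{tab}
\end{table}

\section{Free energy of disordered arrays}

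We write $\E$ for the disorder average and $\|X\|=(\E X^2)^{1/2}$. We take $T>0$ until the end of Section 3. All constants in the present section are independent of $T$, $E_c$ and $s$.

Let $F_S(A)$ be the free energy of a finite set $S$ of grains with free boundaries. It is gauge invariant and additive over disconnected parts, and $\partial F_S/\partial A_{xy}=-\langle I_{xy}\rangle$. A perturbation of $H$ changes it by at most the norm of the perturbation.

We first construct a reference system with almost no mean current. Let $Q$ and $Q'$ be the centered boxes of sides $2L^2+1$ and $4L^2+1$, and put
\[
F_{\rm ref}=\frac1{|Q|}\sum_{y\in Q}F_{Q'+y}.
\]
Each box $Q'+y$ contains $\Lambda$. Let $i(x)$ be the disorder-averaged current on the bond $(x,x+e)$ in the array $Q'$. A translation changes $A$ only by a gauge transformation, so the mean reference current on this bond is the average of $i$ over $x+Q$. The inversion $r\to-r$ preserves $A$ and the law of the disorder, which gives $i(x)=-i(-x-e)$. Hence the same current is minus the average of $i$ over $-x-e+Q$. For $x\in\Lambda$ these two boxes differ in a fraction $O(1/L)$ of their sites. The mean reference current is therefore $O(1/L)$.

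Now bias the sample by the phases $ts$, with $|t|\le h$, and compare it with the reference:
\begin{equation}
G=F_\Lambda(A+ts)-F_{\rm ref}(A),\qquad \delta_{xy}=-\frac{\partial G}{\partial A_{xy}} .
\end{equation}
The current difference obeys $|\delta_{xy}|\le2$. Gauge invariance gives Kirchhoff's law, $\sum_y\delta_{xy}=0$. For a box $B$, let
\[
G_B=\E[\,G\mid u_x,\ x\in B\cap\Lambda\,]-\E G .
\]
Suppose that $B$ has side $\ell\le1/h$. Cutting the at most $8\ell$ bonds that leave $B\cap\Lambda$ changes $G$ by at most $16\ell$. After the cut, the displacements in $B\cap\Lambda$ enter only through $F_{B\cap\Lambda}(A+ts)-F_{B\cap\Lambda}(A)$, whose magnitude is at most $3h\ell^2\le3\ell$. It follows that
\begin{equation}
|G_B|\le38\,\ell .
\label{perim}
\end{equation}

As in Ref.~\cite{aw}, a deterministic bound of this kind conflicts with fluctuations of order $\ell$. Double logarithms arise from the same conflict in Refs.~\cite{chat,dhp}. The following form needs no assumption on how the disorder enters.

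\begin{lemma}
For fixed $\ell_0$ and all sufficiently small $h\ge1/L$,
\begin{equation}
\sum_{B}\|G_B\|^2\le C N\eta,\qquad \eta=\frac1{\ln\ln(1/h)},
\label{var}
\end{equation}
where the sum runs over all boxes of side $\ell_0$ and $C$ depends only on $\ell_0$.
\end{lemma}

\emph{Proof.} Divide $G$ by 38. Take nested grids of boxes of sides $\ell_k=\ell_0q^k$, $0\le k\le K$, where $q\ge2$ is an integer and $K$ is the largest integer with $\ell_K\le1/h$. The largest boxes that meet $\Lambda$ have total area at most $9N$, and we work inside them. Let $v_k$ be the sum of $\|G_B\|^2$ over grid $k$. By (\ref{perim}), $v_k\le9N$.

For $B$ in grid $k+1$, with sub-boxes $B'$ in grid $k$, write
\[
G_B=\sum_{B'}G_{B'}+R_B .
\]
The $G_{B'}$ are independent and centered. The remainder has zero conditional mean given the disorder in any one $B'$, so all the terms are orthogonal. Thus $v_{k+1}-v_k=\sum_B\|R_B\|^2\ge0$, and we can choose $k<K$ for which this difference is at most $9N/K$.

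Call $B$ heavy if $\sum_{B'}\|G_{B'}\|^2\ge257|B|/q$. In a heavy box the variables $G_{B'}/\ell_k$ are bounded by 1 and have total variance at least $257q$. They can therefore be divided into $q$ groups, each with variance $\sigma^2\ge256$. The sum $Z$ of a group has $\E Z^4\le3\sigma^4+\sigma^2\le4\sigma^4$. H\"older's inequality gives $\E|Z|\ge\sigma/2$, and so, by the Cauchy-Schwarz inequality,
\[
\sigma/4\le\E\max(Z,0)\le\sigma/8+\sigma\Pr(Z\ge\sigma/8)^{1/2}.
\]
Hence $\Pr(Z\ge2)\ge1/64$. With probability at least $64^{-q}$ this occurs in every group. On that event $\sum G_{B'}\ge2\ell_{k+1}$, while $|G_B|\le\ell_{k+1}$. A heavy box consequently has $\|R_B\|^2\ge64^{-q}|B|$, and the heavy boxes have total area at most $64^q\cdot9N/K$. Since no box contributes more than its area to $v_k$,
\[
v_0\le v_k\le9N\left(\frac{257}q+\frac{64^q}K\right).
\]
Take $q=\lfloor\frac15\ln\ln(1/h)\rfloor$. Then $64^q\le(\ln(1/h))^{5/6}$ and $K\sim\ln(1/h)/\ln q$, so $v_0\le CN\eta$. Summing over the $\ell_0^2$ positions of the finest grid gives (\ref{var}). $\Box$

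\section{Square and triangular arrays}

Set $h=L^{-1/2}$. We deduce from Lemma 1 that, uniformly in $s$ and $|t|\le h$,
\begin{equation}
\frac1N\sum_{\langle xy\rangle\subset\Lambda}|\E\,\delta_{xy}|\le\epsilon'_L\to0 ,
\label{cur}
\end{equation}
and then show that this implies Theorem 1. Bonds within a fixed distance of the boundary contribute $O(1/L)$ and can be ignored.

\subsection{Square array: currents from forces}

The derivative of $G$ when grain $x$ moves along a vector $d$ is
\begin{equation}
d\cdot\nabla_xG=-\kappa\sum_y\delta_{xy}\;d\times(r_y-r') ,
\label{force}
\end{equation}
where the point $r'$ is arbitrary by Kirchhoff's law. Label the corners of a plaquette cyclically by $i=1,\dots,4$, and put $j_i=\delta_{i,i+1}$. Let $i'$ and $i''$ be the two neighbors of $i$ outside the plaquette. With $d=d_i=r_{i''}-r_{i'}$ and $r'=r_{i'}$, both outer currents drop out of (\ref{force}), leaving
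\begin{equation}
\alpha_ij_i-\beta_ij_{i-1}=-\kappa^{-1}d_i\cdot\nabla_iG ,
\label{system}
\end{equation}
where $\alpha_i=d_i\times(r_{i+1}-r_{i'})$ and $\beta_i=d_i\times(r_{i-1}-r_{i'})$. The determinant of these four equations is
\[
P=\alpha_1\alpha_2\alpha_3\alpha_4-\beta_1\beta_2\beta_3\beta_4 .
\]
It is a polynomial of degree at most 8 in the displacements in the surrounding $4\times4$ box $B$.

On the perfect lattice $\alpha_i=\beta_i=\pm2$ and $P=0$, which expresses the absence of a first-order random field. But $P$ is not identically zero. Place corners 1, 2 and 4 at $(0,0)$, $(1,0)$ and $(0,1)$, and move only the grain $1'$, from $(-1,0)$ to $(-1-\xi,0)$. Then $\alpha_1=2+\xi$ and $\beta_1=2+2\xi$, the other coefficients are unchanged, and $|P|=8|\xi|$. In a distorted array the forces therefore determine the currents.

By Cramer's rule, $Pj_1=\sum_ic_i\cdot\nabla_iG$, where the vectors $c_i$ are polynomials in the displacements in $B$. For $0<\varepsilon\le1$ this gives
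\begin{equation}
j_1=\frac{\varepsilon^2j_1}{P^2+\varepsilon^2}+\sum_iY_i\cdot\nabla_iG,
\qquad Y_i=\frac{Pc_i}{P^2+\varepsilon^2}.
\label{reg}
\end{equation}
The Carbery-Wright inequality \cite{cw} states that a nonzero polynomial of degree at most $D$ in Gaussian variables satisfies $\Pr(|P|\le a\|P\|)\le CDa^{1/D}$ for all $a>0$. Integrating this bound shows that the first term in (\ref{reg}) has mean $O(\varepsilon^{1/8})$.

By Gaussian integration by parts, the mean of the second term is $\E[G\,\Xi]$, where
\[
\Xi=\sum_i\left(u_i\cdot Y_i/\Delta^2-\nabla_i\cdot Y_i\right).
\]
This variable has mean zero and depends only on the displacements in $B$, so $G$ can be replaced by $G_B$. It is bounded by $\varepsilon^{-2}$ times a fixed polynomial. Therefore
\begin{equation}
|\E j_1|\le C\varepsilon^{1/8}+C\varepsilon^{-2}\|G_B\| .
\label{local}
\end{equation}
We sum over bonds, use (\ref{var}) with the Cauchy-Schwarz inequality, and choose $\varepsilon=\eta^{4/17}$. This gives (\ref{cur}) with $\epsilon_L'=C\eta^{1/34}$, uniformly in $T$ and $E_c$.

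\subsection{Both lattices: general displacements}

On the triangular lattice each grain has six bonds, and the elimination above is not available. We use instead finite displacements of a single grain $x$. By a gauge transformation we may take the origin at $x$. Let $B$ be the $3\times3$ box around it, and let $\mathbf r=(r_1,\dots,r_z)$ be the positions of its neighbors $y_1,\dots,y_z$.

In $G$, replace the phases $A_{xy_j}$ by free variables $b_j$. Average over the disorder outside $B$, subtract the constant $\E G$, and call the result $\Psi(b)$. This function depends on the displacements in $B\setminus\{x\}$. With $b_j(r)=\kappa\,r\times r_j$, we have
\begin{equation}
G_B=\Psi(b(r_x)),\qquad \E\,\delta_{xy_j}=-\E\,(\partial_j\Psi)(b(r_x)).
\label{psi}
\end{equation}

For real $b$, Eq.~(\ref{perim}) gives $|\Psi|\le114+4z$, since $\Psi$ varies by at most $4z$. Giving $b$ a small imaginary part changes only $z$ terms of the potential, each by a uniformly small amount. There is thus $\gamma>0$, depending only on $T$ and $V$, such that for $|{\rm Im}\,b_j|<\gamma$ each partition function equals its value at ${\rm Re}\,b$ times a factor within $1/2$ of 1. For $E_c>0$ this follows from the Feynman-Kac representation, whose weight is positive at real $b$. Consequently $\Psi$ belongs to the family $\mathcal K$ of $2\pi$-periodic functions that are holomorphic in this strip and bounded there by a fixed constant $C(T)$. This family does not depend on $L$, $x$, $s$ or $t$, and it is compact by Montel's theorem.

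Define
\[
\omega(\lambda,\mathbf r)=\sup_{\Phi\in\mathcal K}\Big\{\max_{b\ {\rm real}}|\nabla\Phi(b)|-\lambda\int|\Phi(b(r))|\,p(r)\,d^2r\Big\}.
\]
This function is nonnegative, uniformly bounded and nonincreasing in $\lambda$. We claim that it tends to zero as $\lambda\to\infty$ for almost every $\mathbf r$.

If it does not, compactness yields a nonconstant $\Phi\in\mathcal K$ for which the integral vanishes. The real analytic function $r\mapsto\Phi(b(r))$ then vanishes on a set of positive measure, and hence on the whole plane. By Kronecker's theorem, the image of the plane under $r\mapsto b(r)$ is dense in the $z$-dimensional torus unless $\sum_jk_jr_j=0$ for some nonzero integer vector $k$. Such a relation has probability zero. Outside this null event $\Phi\equiv0$, a contradiction.

By (\ref{psi}) and the definition of $\omega$,
\[
|\E\,\delta_{xy}|\le\E\,\omega(\lambda,\mathbf r)+\lambda\|G_B\| .
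\]
Take $\lambda=\eta^{-1/4}$. Lemma 1 and bounded convergence give (\ref{cur}). Because of the analytic continuation, the support of $p$ may be arbitrarily small.

\subsection{The order parameter}

Let $X_\pm=F_\Lambda(A)-F_\Lambda(A\pm hs)$. The $t$-derivative of $\E F_\Lambda(A+ts)$ is $-\sum s_{xy}\E\langle I_{xy}\rangle$. Equation (\ref{cur}) and the bound on the reference currents therefore give
\begin{equation}
|\E X_\pm|\le hN(\epsilon_L'+C/L).
\label{mean}
\end{equation}
In case (a) this is uniform in $T$, and so it holds also at $T=0$ by bounded convergence.

Moving one grain changes $X_\pm$ by at most 24. McDiarmid's inequality \cite{mcd} then reads
\begin{equation}
\Pr(X_\pm-\E X_\pm>a)\le\exp(-2a^2/576N).
\label{conc}
\end{equation}

For any state $\rho$ let $\mathcal F(\rho)=\langle H\rangle_\rho-TS(\rho)$, where $S$ is the entropy. The variational principle and $|V''|\le1$ give
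\begin{equation}
\pm hN\langle m_s\rangle_\rho\le X_\pm+\mathcal F(\rho)-F_\Lambda(A)+\tfrac32Nh^2 .
\label{vari}
\end{equation}
An equilibrium state with any boundary condition has $\mathcal F(\rho)\le F_\Lambda(A)+2wL$.

To exclude a mixture of two oppositely ordered states, we split $\rho$ according to the sign of $m_s$. Fix smooth real functions with $g_+^2+g_-^2=1$ and $g_\pm(\xi)=0$ for $\pm\xi\le-1$, and evaluate them at $m_s/h$. Define states $\rho_\pm$ and weights $\pi_\pm$ by $\pi_\pm\rho_\pm=g_\pm\rho g_\pm$. The map $\rho\mapsto\sum g_\pm\rho g_\pm$ preserves the trace and the identity, so it does not decrease the entropy. Hence $\sum\pi_\pm S(\rho_\pm)\ge S(\rho)-\ln2$. The mean potential energy is unchanged. The identity
\[
\sum_\pm g_\pm\hat n_x^2g_\pm=\hat n_x^2+\sum_\pm(\partial g_\pm/\partial\theta_x)^2,
\]
with $|\partial m_s/\partial\theta_x|\le6/N$, shows that the charging energy rises by at most $CE_c/(Nh^2)$.

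Apply (\ref{vari}) to $\rho_\pm$ with the corresponding sign, and add the results with weights $\pi_\pm$. Since $|m_s|\le(g_+^2-g_-^2)m_s+2h$, we obtain
\begin{equation}
M_s\le\frac{\max_\pm X_\pm+2wL+T\ln2+CE_c/(Nh^2)}{hN}+4h .
\label{final}
\end{equation}
This inequality holds for every $h>0$. With $h=L^{-1/2}$ and $a=L^{5/4}$, Eqs.~(\ref{mean}), (\ref{conc}) and (\ref{final}) give (\ref{main}) with $\epsilon_L=\epsilon_L'+CL^{-1/4}$. This completes the proof of Theorem 1.

\section{Effects of linearized disorder}

Positional disorder is often treated to first order in the displacements. Up to a gauge transformation, this amounts to
\begin{equation}
A_{xy}=\kappa\,[\,x\times y+(u_x+u_y)\times(y-x)\,].
\label{lin}
\end{equation}
The term (\ref{second}) is now absent, and the staggered flux has no bulk fluctuations at all. One might expect the random-bond picture to hold at least in this model. It fails here too, because of the periodicity of $V$.

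\begin{theorem}
For the classical square array with the phases (\ref{lin}), Gaussian displacements, $f\ne0$ and $T>0$, the staggered chirality $M_s$ tends to zero almost surely.
\end{theorem}

\emph{Proof.} Section 2 and Eqs.~(\ref{conc}) and (\ref{final}) apply unchanged. Let $s$ be the staggered pattern. Cutting a large box into smaller ones shows that there is a function $\phi$ such that
\begin{equation}
\E[F_B(A+ts)-F_B(A)]=n\phi(t)+O(\ell)
\label{phi}
\end{equation}
for every box $B$ of side $\ell$ with $n$ bonds. The function $\phi$ is even, since a unit translation reverses $s$, and $\phi(t)-t^2/2$ is concave. Thus $\mu=-\phi'(0^+)$ exists and is nonnegative. If $\mu=0$, the theorem follows from (\ref{conc}) and (\ref{final}) on letting $L\to\infty$ and then $h\to0$.

Suppose that $\mu>0$. Let $s_B$ be the restriction of $s$ to the bonds of $B$. Let $\psi_h(\tau)$ and $\psi_{\rm ref}(\tau)$ be the mean changes of $F_\Lambda(A+hs)$ and $F_{\rm ref}(A)$ when $\tau s_B/n$ is added to the phases. Both have second derivative between $-1/n-1/T$ and $1/n$. In what follows we average over the positions of $B$ in the interior of $\Lambda$, and $o(1)$ refers to the limits $L\to\infty$, $h\to0$, $\ell\to\infty$, taken in that order.

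First, the shift with $\tau=2\pi$ can be produced by moving grains. We may subtract $2\pi s_{xy}$ from it on one bond without changing $H$. The resulting change of flux sums to zero over the black plaquettes and, separately, over the white ones. By (\ref{lin}), moving a grain along a diagonal transfers an arbitrary amount of flux between the two adjacent plaquettes on that diagonal and affects no others. Such transfers connect all plaquettes of one color. The shift is therefore gauge equivalent to $u\to u+v$, where $v$ is nonrandom, is supported in a slightly larger box $B^+$, and has a size depending only on $\ell$ and $\kappa$. The Gaussian likelihood ratio of this translation has norm $\exp(|v|^2/2\Delta^2)$. Hence, with $t=h$ in $G$,
\begin{equation}
|\psi_h(2\pi)-\psi_{\rm ref}(2\pi)|\le e^{|v|^2/2\Delta^2}\|G_{B^+}\|=o(1),
\label{same}
\end{equation}
by Lemma 1.

Second, the average of $\psi_h'(0)$ is, up to $O(\ell/L)$, the derivative at $t=h$ of the mean free energy per bond. By concavity this is at most $-\mu+h$ in the limit $L\to\infty$. Since $\psi_h''\le1/n$,
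\begin{equation}
\psi_h(2\pi)\le-2\pi\mu+o(1).
\label{up}
\end{equation}

Third, $\psi_{\rm ref}'(0)=O(1/L)$, so $\psi_{\rm ref}'(\tau)\ge-\tau/T-o(1)$ for $0\le\tau\le2\pi$. Cutting out $B$ and using (\ref{phi}) also gives $\psi_{\rm ref}(nt)=n\phi(t)+O(\ell)$ for any fixed $t>0$. Concavity of $\psi_{\rm ref}(\tau)-\tau^2/2n$ then implies $\psi_{\rm ref}'(\tau)\ge\phi(t)/t-t/2-o(1)$ on the same interval. As $t$ can be arbitrarily small,
\[
\psi_{\rm ref}(2\pi)\ge-\int_0^{2\pi}\min(\mu,\tau/T)\,d\tau-o(1).
\]
For $\mu>0$ the integral is strictly less than $2\pi\mu$. This contradicts (\ref{same}) and (\ref{up}). $\Box$

The model of Gupta and Teitel \cite{gt} has $A_{xy}=\kappa\,x\times y+a_{xy}$, with independent centered Gaussian $a_{xy}$ of variance $\sigma^2$. It is much closer to the setting of Ref.~\cite{aw} and needs only one further step. Assign each $a_{xy}$ to one of its endpoints, in place of $u_x$, so that Section 2 applies. Integration by parts gives $|\E\,\delta_{xy}|\le\|G_B\|/\sigma$, where $B$ is that endpoint. Section 3.3 then gives (\ref{main}) with $\epsilon_L=C(\ln\ln L)^{-1/2}$, on both lattices and down to $T=0$.

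These conclusions carry over to the Coulomb-gas representation used in Refs.~\cite{gk,gt}. At fixed $T>0$ the Villain potential,
\[
e^{-V(\varphi)/T}=\sum_ke^{-J(\varphi-2\pi k)^2/2T},
\]
meets our assumptions in suitable energy units. Given the phases, the bond variables $\varphi-2\pi k$ are independent, with mean $I_{xy}/J$ and bounded variance. Their circulation around a plaquette is $2\pi$ times the difference between its vortex number and its number of flux quanta. The staggered flux per site tends to zero in each of the Gaussian models, so the checkerboard order of the vortices vanishes together with $M_s$. This proves the conjecture of Ref.~\cite{gt} on the loss of Ising-like order.

\section{Quantum ladder}

A perfect ladder at $f=1/2$ can have chiral order at $T=0$ in both the superconducting and the insulating phase \cite{gkn,dhar}. Consider a ladder of $L$ rungs, with Gaussian displacements and any ratio of rung to leg couplings. Boundary terms now have norm at most $w$, which replaces $wL$ in (\ref{final}).

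\begin{theorem}
For $f\neq0$ and fixed $T\ge0$ and $E_c\ge0$, the staggered chirality of the ladder satisfies $\E M_s\le CL^{-1/22}$.
\end{theorem}

\emph{Proof.} Define $F_{\rm ref}$ as before, using translations along the ladder. Its mean currents change by $O(L^{-2})$ under a unit translation, so their staggered sum over the sample is $O(1)$.

A segment of at most $1/h$ rungs is isolated by cutting four bonds, so (\ref{perim}) becomes $|G_B|\le22$. The orthogonality used in Lemma 1 then gives $\sum_B\|G_B\|^2\le ChL$, where $B$ runs over segments of three rungs and $1/L\le h\le1/3$.

Each interior grain has three neighbors. In (\ref{force}), let $d$ join two of them and let $r'$ be one of these two. This leaves $P\delta_{xy}=-\kappa^{-1}d\cdot\nabla_xG$ for the third neighbor $y$. Here $P$ is twice the signed area of the triangle formed by the three neighbors, a nonzero quadratic polynomial. Thus (\ref{local}) holds with $\varepsilon^{1/2}$ in place of $\varepsilon^{1/8}$.

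Choosing $\varepsilon=h^{1/5}$ gives $|\E X_\pm|\le CLh^{11/10}$, uniformly in $T$ and hence also at $T=0$. By (\ref{conc}) and (\ref{final}), the choice $h=L^{-5/11}$ yields
\[
\E M_s\le C\big(h^{1/10}+h^{-1}L^{-1/2}\big)=2CL^{-1/22}. \qquad\Box
\]

\section{Conclusions}

Positional disorder of any strength removes the staggered chiral order of Josephson-junction arrays at half-integer $f$, and more generally every Bragg peak of the currents in a nonzero field. Its effect on the $Z_2$ order parameter is that of a random field, even when the staggered flux does not fluctuate. The chirally ordered phases of the $XY$-Ising diagram are therefore absent in a positionally disordered array, and the double transition proposed for it in Refs.~\cite{gkn,gk} cannot occur in the thermodynamic limit.

This is compatible with apparent order in finite samples. As a heuristic estimate, the field (\ref{second}) has strength of order $f\Delta^2$, and the random-field analogy \cite{binder} suggests domains exponentially large in an inverse power of this quantity. The rates proved here are not expected to be optimal.

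Several questions remain open. We have measured chirality by the circulating currents, and by the vortex numbers in the Villain model; other definitions are not covered. The results do not exclude a frozen, sample-dependent pattern of currents, and they do not cover displaced grains on the triangular lattice at exactly $T=0$. Nor do they decide whether superconducting phase coherence survives the loss of chiral order.

\end{document}
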